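# Frequency- and Amplitude-Modulated Gates with Zero Control Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave gates on a transmon leave a coherent error, because the drive reaches infinitely many levels while existing pulse designs cancel finitely many error terms. Ding *et al.* recently obtained a universal set of frequency- and amplitude-modulated gates with simulated control errors below 0.1%. We prove that the control error can be made exactly zero in finite time, with one smooth drive and no truncation of the Hilbert space. For almost all parameters, we construct exact X, Hadamard and phase gates for the Kerr oscillator, with or without the rotating-wave approximation, and for the transmon with its full cosine potential. An exact CZ gate for a dispersively coupled qubit-coupler-qubit circuit completes the universal set. The main tool is a correction pulse of arbitrarily short duration that empties all leakage levels at once. For long gates, the peak modulation approaches that of an ideal two-level Rabi pulse. The results hold above a threshold duration that we do not evaluate, so the improvement is in control error and not in gate time.

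## I. Introduction

The error of a quantum gate has an incoherent part, set by the environment, and a control error, which remains in a perfectly isolated device. In a transmon [1], the control error comes from higher levels and counter-rotating terms. A basic question is whether pulse shaping can remove it completely or can only make it small.

Earlier work falls into two groups. The first designs pulses. DRAG and its extensions cancel selected leakage channels [2,3], and reach simulated errors of $10^{-5}$ in about 7 ns [4]. Magnus methods cancel errors up to a chosen order [5,6]. Photon blockade confines a rotating-wave Kerr oscillator exactly if a two-photon drive is added, but only approximately with a linear drive [7].

The second group studies controllability. Lie-algebraic criteria give exact gates in finite truncations [8]. With infinitely many levels, general criteria give approximate gates [9], and exact controllability on the whole state space is obstructed [10]. Exact results exist for a particle in a box [11–13]. They rely on matrix elements to the $k$th level that are bounded below by an inverse power of $k$. Transmon matrix elements vanish or decay faster than any power, so these results do not apply.

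Frequency modulation was proposed for CZ gates by Di Paolo *et al.* [14] and developed into a universal gate set by Ding *et al.* [15]. The latter report control errors of $7\times10^{-4}$ for X and Hadamard, $3\times10^{-4}$ for CZ, and below $3\times10^{-6}$ for Z. In this work, we show that a staged protocol of the same kind achieves zero control error for all four gates. We treat the single-qubit Hamiltonian of Ref. [15] with all levels and counter-rotating terms, and also the full cosine Hamiltonian. For the CZ gate, we replace the capacitive coupling of Ref. [15] by a dispersive one. To our knowledge, this is the first proof that a charge drive alone can implement exact gates on an untruncated transmon.

Section II states the main theorem and builds the correction pulse. Section III treats the CZ and phase gates, and Section IV the X and Hadamard gates. Section V discusses what remains open. The technical proofs are in the appendices.

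## II. General theoretical framework

### A. Preliminaries

The drive is $\Omega(t)\cos\theta(t)$ times the charge operator, with instantaneous frequency $\omega_{\rm inst}=\dot\theta$. We set $\hbar=1$ and fix a unit of time. We consider three models, all of the form

$$H(u)=D+u\,b^\dagger+u^*b,\qquad D|n\rangle=E_n|n\rangle,\qquad b^\dagger|n-1\rangle=b_n|n\rangle. \tag{1}$$

- **Lab-frame Kerr model.** Here $n\ge0$, $b_n=\sqrt n$ and $E_n=\Delta n+\frac\alpha2n(n-1)$, with $\alpha\ne0$, $\Delta=\omega_q$ and $u=\Omega\cos\theta$. After rephasing the Fock states, this is the single-qubit Hamiltonian of Ref. [15].
- **Rotating-wave Kerr model.** Write $\theta=\omega_0t+f(t)$. The ladder is the same, with $\Delta=\omega_q-\omega_0$ and $u=\frac\Omega2e^{-if}$.
- **Cosine model.** The Hamiltonian is $4E_C(\hat n-n_g)^2-E_J\cos\hat\varphi-\dot f\,\hat n$, where $-\dot f=\Omega\cos\theta$ and $f$ vanishes outside the gate. The transformation $e^{-i(f+\pi)\hat n}$ gives Eq. (1) exactly, with $n\in\mathbb Z$, $b_n=1$, $E_n=4E_C(n-n_g)^2$ and $u=\frac{E_J}2e^{-if}$.

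For two qubits $a,b$ and a coupler $c$, we use

$$H_{\rm disp}=\sum_{j=a,b,c}\Big[\omega_j\hat n_j+\frac{\alpha_j}2\hat n_j(\hat n_j-1)\Big]+(\chi_a\hat n_a+\chi_b\hat n_b)\hat n_c. \tag{2}$$

A coupler drive conserves $\hat n_a$ and $\hat n_b$. The computational states therefore lie in four *sectors*. Each is a Kerr ladder, in the lab frame or the rotating-wave approximation, with $\Delta$ replaced by $\Delta+\chi_an_a+\chi_bn_b$. A single qubit has one sector.

Gates take place on a *plateau* $u=\mu>0$, modulated by a real function $f$. In the lab-frame Kerr model we put $u=\mu+f$, and in the other two $u=\mu e^{-if}$. In the Kerr models $\mu$ is a drive parameter. In the cosine model it equals $E_J/2$.

Let $H=H(\mu)$. Its eigenvalues $\lambda_k$ and real eigenvectors $v_k$ are labeled by continuation from $\mu=0$. We measure the strength of a pulse by a signal $m$ and a matrix element $d$:

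- In the lab-frame Kerr model, $m=f$ and $d=|\langle v_1|b+b^\dagger|v_0\rangle|$.
- In the other models, $m=\dot f$ and $d=|\langle v_1|\hat n|v_0\rangle|$, where $\hat n|n\rangle=n|n\rangle$.

The control error is $1-\mathcal F$, where $\mathcal F$ is the average gate fidelity including leakage. It vanishes exactly when the propagator acts on the computational states as the target gate, up to a global phase. As in Ref. [15], the X, Hadamard and CZ gates are specified up to single-qubit Z rotations.

**Theorem 1.** *Assume one of the following.*

1. *In either Kerr model, $\Delta/\alpha$ is irrational. For the CZ gate, the coupler parameters $\Delta,\alpha_c,\chi_a,\chi_b$ are rationally independent. The plateau height lies in an interval $(0,\mu_0)$ determined by these parameters, outside a set of measure zero.*
2. *In the cosine model, $n_g\in(0,\frac12)$ is irrational, and $E_J/E_C>0$ lies outside a set of measure zero depending on $n_g$.*

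*Then for every $\delta>0$ there is a $t_0$ with the following property. For every $t_g\ge t_0$, the X gate, the Hadamard gate, every phase gate and, in case 1, the CZ gate are each realized by a smooth pulse of duration $t_g$ with*

$$1-\mathcal F=0,\qquad \max_t|m(t)|\le(1+\delta)\frac{\Theta}{d\,t_g}. \tag{3}$$

*Here $\Theta=\pi$ for X, $\Theta=\pi/2$ for Hadamard, and $\Theta=2\pi$ for the phase and CZ gates. For CZ, $d$ is evaluated in the sector $n_a=n_b=1$.*

The quantity $\Theta/(d\,t_g)$ is the amplitude of a rectangular Rabi pulse of angle $\Theta$ on an ideal two-level system. In the rotating-wave model, any single qubit satisfies the assumptions for suitable $\omega_0$ and $\mu$.

### B. Qualitative picture of the gate design

#### 1. Role of the plateau

An undriven Kerr ladder couples only neighboring levels, so a weak tone cannot empty a high level into the qubit subspace. On the plateau, the dressed qubit states have a nonzero matrix element with every other level. Each leakage amplitude can then be canceled to first order by a tone at its own frequency. This extends active cancellation of a single transition [16] to all transitions.

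One round of cancellation roughly squares the error. The transition frequencies grow quadratically, so they are sparse enough to be addressed separately in any time window. Infinitely many rounds therefore fit into a finite time.

Two parts of this plan come from control theory. Moving to a constant field and correcting there is Beauchard's use of Coron's return method [11]. Squaring the error on shrinking intervals is the method of Alabau-Boussouira, Cannarsa and Urbani for parabolic equations [17], where dissipation suppresses the high modes. Here there is no dissipation, and the matrix elements are much smaller. We handle both difficulties with a scale of Gevrey norms and a lower bound on all the matrix elements.

#### 2. Staged gate protocol

As in Ref. [15], there are five stages.

1. Ramp $u$ from $0$ to $\mu$.
2. Apply a correction that removes the ramp error.
3. Apply one or two resonant modulations, each followed by a correction.
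4. Apply the time reverse of stage 2.
5. Apply the time reverse of stage 1.

In the rotating-wave model, stages 2–4 are pure frequency modulation at constant amplitude $\Omega=2\mu$. Only stage 3 is needed if the plateau is always on. This includes the cosine model, whose computational states are $v_0$ and $v_1$.

### C. Pulse construction strategy

#### 1. Spectral conditions

We track $v_0$ and $v_1$ in each sector. A *transition* is a pair $(k,j)$ in one sector with either $j=0$, $k\neq0$, or $j=1$, $k\notin\{0,1\}$. Define

$$\nu_{kj}=\lambda_k-\lambda_j,\qquad B=\partial_fH(u)\big|_{f=0},\qquad B_{kj}=\langle v_k|B|v_j\rangle .$$

Throughout, $C$ and $c$ are positive constants that may depend on the device, on $\mu$ and on a fixed envelope shape.

**Proposition 1.** *Under the assumptions of Theorem 1, the following hold.*

- **(C1)** *In a unitary frame $G(f)$ with $G(0)=1$, the Hamiltonian is $H+V(f,\dot f)$. Here $V$ is an everywhere convergent power series with bounded coefficients and no constant term. Its linear part $V_1=fA_0+\dot fA_1$ satisfies $(A_0-i\nu_{kj}A_1)_{kj}=B_{kj}$.*
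- **(C2)** *The numbers $\pm\nu_{kj}$, over all transitions and sectors, are pairwise separated by some $\Gamma>0$. At most $C\sqrt x$ of them lie in $[-x,x]$.*
- **(C3)** *Every transition satisfies $|B_{kj}|\ge\exp(-C|\nu_{kj}|^{3/5})$.*

The proof is in Appendices A and B.

#### 2. Exact correction

For a vector $\psi$, a smooth function $y(t)$ and a pulse $f$, define

$$\|\psi\|_r=\sum_{l\ge0}\frac{r^l\|H^l\psi\|}{l!^{3/2}},\qquad |y|_r(t)=\sum_{l\ge0}\frac{r^l\|y^{(l)}(t)\|}{l!^{3/2}},\qquad [f]_r=\sup_t\big(|f|_r+|\dot f|_r\big).$$

Let $(\psi_j)$ be an orthonormal family, with one vector for each tracked state $v_j$ and in the same sector. Its error is

$$\eta_r=\max_j\|Q_j\psi_j\|_r,\qquad Q_j=1-|v_j\rangle\langle v_j|.$$

Free evolution on the plateau does not change $\eta_r$.

**Proposition 2.** *Assume (C1)–(C3). For $1\le r'<r\le3$ and $\tau>0$, put*

$$K=\exp\big\{C\big[1+(r-r')^{-9}+\tau^{-6}\big]\big\}.$$

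*If $K\eta_r\le1$, then any interval of length $\tau$ supports a real pulse $f$ such that*

$$(1+\tau)[f]_{r'}\le K\eta_r,\qquad \eta_{r'}^{\rm after}\le(K\eta_r)^2 .$$

The proof is in Appendices C and D. Iterating this step removes the error entirely.

**Theorem 2.** *Assume (C1)–(C3). For every $\tau>0$ there is an $M$ such that, whenever $M\eta_2\le\frac12$, a smooth pulse of duration $\tau$ with $[f]_1\le2M\eta_2$ maps every $\psi_j$ exactly to $v_j$, up to a phase.*

*Proof.* Divide the interval into consecutive slots of length $\tau/[l(l+1)]$, for $l\ge1$. In slot $l$, apply Proposition 2 with $r=1+1/l$ and $r'=1+1/(l+1)$. We may take $K=K_l=\exp(Al^{18})$, where $A$ depends on $\tau$. The products

$$M_l=\prod_{i\ge0}K_{l+i}^{\,2^{-i}}$$

converge, and they satisfy $M_l\ge K_l$ and $M_l^2=K_l^2M_{l+1}$.

Let $z_l$ be $M_l$ times the error $\eta_{1+1/l}$ at the start of slot $l$. If $z_l\le1$, Proposition 2 applies and gives $[f_l]_1\le z_l$ and $z_{l+1}\le z_l^2$. Take $M=M_1$, so that $z_1\le\frac12$. Then every step is allowed, and $\sum_lz_l\le2z_1$.

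Hence $f=\sum_lf_l$ converges uniformly with all its derivatives. The state is continuous in time and its error tends to zero. The error therefore vanishes at the end of the interval. ∎

#### 3. Exact ramps and rotations

Fix an envelope $g\ge0$ supported in $[0,1]$, with $\int g=1$ and $[g]_r<\infty$ for every $r$. Appendix D shows that $\max g$ can be arbitrarily close to 1. Let $S$ denote the propagator of a pulse in the interaction picture of $H$.

**Proposition 3.** *Under the assumptions of Theorem 1, the following families have $\eta_3=O(T^{-3/4})$ as $T\to\infty$.*

*(a) In the Kerr models, the bare states $|0\rangle,|1\rangle$ of each sector after the ramp $u(t)=\mu\int_0^{t/T}g$.*

*(b) The vectors $SR^{-1}v_j$ for the pulse*

$$f(t)=\frac{\Theta}{|B_{10}|T}\,g(t/T)\cos(\nu_{10}t). \tag{4}$$

*Here $B_{10}$ and $\nu_{10}$ belong to one chosen sector. The operator $R$ rotates $v_0,v_1$ of that sector by $\Theta$ about an equatorial axis, and fixes the other tracked states.*

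The proof is in Appendix E.

**Corollary.** *(a) In the Kerr models, stages 1–2 can map each $|j\rangle$, $j=0,1$, exactly to $v_j$, and stages 4–5 map it back, up to phases.*

*(b) For every $\delta>0$ and all large $t$, there is a pulse of duration $t$ with $\max|m|\le(1+\delta)\Theta/(d\,t)$ that acts on the tracked states as $\Phi R$, where $\Phi$ is a diagonal unitary.*

*Proof.* (a) Follow a long ramp by the pulse of Theorem 2, and call the combined propagator $U$. Since $H(u)^{\mathsf T}=H(u^*)$, the reversed and conjugated waveform has propagator $U^{\mathsf T}$. The vectors $v_j$ are real, so $|\langle j|U^{\mathsf T}|v_j\rangle|=|\langle v_j|U|j\rangle|=1$.

(b) Follow the pulse (4) by the pulse of Proposition 2 with $r=3$, $r'=2$ and $\tau=\sqrt T$. Since $K$ stays bounded, this correction has size $O(T^{-5/4})$ and leaves $\eta_2=O(T^{-3/2})$. Theorem 2 with $\tau=1$ removes the remaining error with a pulse of size $O(T^{-3/2})$. The total propagator maps $R^{-1}v_j$ to a phase times $v_j$, so it acts as $\Phi R$.

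The duration is $t=T+\sqrt T+1$. In the lab-frame Kerr model, $|B_{10}|=d$. In the other models $B=-i[\hat n,H]$, so $|B_{10}|=|\nu_{10}|d$. In all cases $\max|m|\le\Theta\max g/(d\,T)+o(1/T)$. Choosing $\max g$ close to 1 gives the bound. ∎

#### 4. Summary

> **Pulse construction procedure**
>
> 1. Choose a plateau height $\mu$ that satisfies (C2) and (C3).
> 2. Apply a slow ramp or the resonant pulse (4).
> 3. In the next time slot, cancel the residual amplitudes to first order using Eqs. (D2) and (D3).
> 4. Repeat step 3 on the shrinking slots of Theorem 2.
> 5. Join the exact ramps and rotations as described below.

## III. Diagonal gates

Both diagonal gates use two exact $\pi$ rotations with an adjustable delay. Let $S$ be the rotation of the Corollary with $\Theta=\pi$ and duration $t$. In the chosen sector, $Sv_0=c_0v_1$ and $Sv_1=c_1v_0$, with $|c_0|=|c_1|=1$.

The same waveform delayed by $s\ge t$ has propagator $e^{iHs}Se^{-iHs}$. The two pulses together give

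$$v_0\mapsto c_0c_1e^{-i\nu_{10}s}v_0,\qquad v_1\mapsto c_0c_1e^{i\nu_{10}s}v_1. \tag{5}$$

The tracked states of other sectors acquire phases that do not depend on $s$.

We give stage 3 the fixed length $2t+2\pi/|\nu_{10}|$ and let $s$ range over $[t,\,t+2\pi/|\nu_{10}|]$. The phases from the ramps and from the choice of reference frame are then also independent of $s$. Since $t_g=2t+O(1)$, the amplitude bound in Eq. (3) holds with $\Theta=2\pi$.

### A. CZ gate

Drive the coupler in Eq. (2), and choose the sector $n_a=n_b=1$. The computational states are the coupler ground states of the four sectors. By the Corollary and Eq. (5), each returns to itself with a phase $\phi_{n_an_b}$, and

$$\phi_{11}+\phi_{00}-\phi_{01}-\phi_{10}=\text{const}-\nu_{10}s .$$

Some allowed $s$ makes this equal to $\pi$ modulo $2\pi$. The result is an exact CZ gate.

### B. Phase gate (Z, S, T)

For a single qubit, Eq. (5) gives the relative phase $\text{const}+2\nu_{10}s$. Every $R_z(\phi)$ is therefore obtained exactly by choosing $s$.

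## IV. Population-transfer gates

These gates use one rotation in stage 3. The other stages have fixed duration, so the Corollary gives the amplitude bound in Eq. (3).

### A. X gate

Take $\Theta=\pi$. The five stages act on the qubit as a $\pi$ rotation multiplied on both sides by diagonal unitaries. This has the form

$$\begin{pmatrix}0&e^{i\phi_1}\\ e^{i\phi_2}&0\end{pmatrix},$$

which is the X gate of Ref. [15].

### B. Hadamard gate

Take $\Theta=\pi/2$. The result is a $2\times2$ unitary whose entries all have modulus $1/\sqrt2$. It is therefore a Hadamard gate up to Z rotations. This completes the proof of Theorem 1. ∎

The leftover Z rotations can be removed with the gates of Section III B. In Eq. (2), the qubits are independent Kerr oscillators whenever the coupler is in its ground state, so the single-qubit pulses remain exact there. Every circuit built from these gates thus has zero control error.

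## V. Conclusion and outlook

We have shown that frequency and amplitude modulation can remove the control error of a universal gate set completely. For generic parameters, neither the infinite ladder nor the counter-rotating terms impose an error floor at finite duration. For single-qubit gates, the same is true of the full Josephson nonlinearity. Theorem 2 also applies to any plateau pulse whose error $\eta_2$ is small enough, however it was designed.

The result falls short of Ref. [15] in two respects. First, we have not shown that exact gates exist at the durations simulated there. A value of $t_0$ extracted from our estimates would be far too large for experiments.

Second, our CZ gate assumes dispersive coupling. Three untruncated, capacitively coupled modes have too many transitions for (C2). Whether exact gates exist in that model, and how short an exact gate can be, are left open.

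## Appendix A: A frame with a bounded drive

In each ladder,

$$E_k-E_l=\kappa(k-l)(k+l+p_0). \tag{A1}$$

Here $(\kappa,p_0)=(\alpha/2,\,2\Delta/\alpha-1)$ for the Kerr models and $(4E_C,\,-2n_g)$ for the cosine model. Since $p_0$ is irrational, $|E_k-E_l|\ge c(|k|+|l|)$ for $k\neq l$.

Put $X=ub^\dagger+u^*b$. Let $Y=Y(u)$ be the Hermitian tridiagonal operator with zero diagonal and

$$\langle n|Y|n-1\rangle=\frac{-iu\,b_n}{E_n-E_{n-1}}.$$

This is the Schrieffer–Wolff generator, and it satisfies $i[Y,D]=-X$. Its entries are $O(|n|^{-1/2})$, while those of $X$ are $O(|n|^{1/2})$. Thus $Y$ and $[Y,X]$ are bounded. Since $Y$ is also bounded in the graph norm of $D$, the following identities hold on the domain of $D$.

Differentiating $e^{iyY}(D+yX)e^{-iyY}$ in $y$ and integrating over $[0,1]$ gives

$$e^{iY}H(u)e^{-iY}=D+W(u),\qquad W(u)=\int_0^1y\,e^{iyY}i[Y,X]e^{-iyY}dy. \tag{A2}$$

For time-dependent $u$, the Hamiltonian in this frame is

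$$D+W(u)-\int_0^1e^{iyY}Y(\dot u)e^{-iyY}dy. \tag{A3}$$

The last two terms are everywhere convergent power series in $u$, $\dot u$ and their conjugates, with bounded coefficients.

On the plateau, take $G(f)=e^{-iY(\mu)}e^{iY(u)}$. By Eqs. (A2) and (A3), the Hamiltonian has the form required in (C1). Writing $G=1+ifL+O(f^2)$, we find $A_0=B+i[L,H]$ and $A_1=-L$. Since $i[L,H]_{kj}=-i\nu_{kj}L_{kj}$, it follows that $(A_0-i\nu_{kj}A_1)_{kj}=B_{kj}$. This proves (C1).

## Appendix B: Spectrum and matrix elements

### 1. Analytic dependence on the plateau height

We first show that the eigenprojectors $\Pi_k(\mu)$ are analytic and bounded, uniformly in $k$, on a fixed complex neighborhood $\mathcal U$ of $[0,\mu_0]$. We also show that $|\lambda_k-E_k|\le C$ on that interval.

In the Kerr models, continue Eq. (A2) analytically from real $u=\mu$. Then $D+\mu(b+b^\dagger)$ is similar to $D+W(\mu)$, with $\|W\|=O(|\mu|^2)$. For small $\mu_0$, this norm is below one quarter of the smallest gap of $D$. Both claims follow by integrating the resolvent around each $E_k$.

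In the cosine model, $\mu_0$ is arbitrary. For real $\mu\ne0$, two square-summable solutions of the eigenvalue recurrence have a constant Wronskian that tends to zero, so they are proportional. The eigenvalues are therefore simple and never cross. They also satisfy $|\lambda_k-E_k|\le2\mu$. Equation (A1) and compactness give a uniform gap on $[0,\mu_0]$. The perturbation is bounded, so the resolvent argument applies near each point of this interval.

### 2. Separation of frequencies

At $\mu=0$, suppose that $\nu_{kj}=\pm\nu_{lj'}$ in one ladder. Equation (A1) and irrationality give $k-j=\pm(l-j')$ and $k+j=l+j'$. The two transitions are then the same.

For the four sectors,

$$\nu_{kj}=(k-j)(\Delta+\chi_an_a+\chi_bn_b)+\tfrac12\alpha_ck(k-1).$$

Rational independence excludes coincidences between different sectors.

For two sectors with linear coefficients $\Delta'\ne\Delta''$,

$$E'_k-E''_l=\frac{\alpha_c}2\Big(k-l+\frac{\Delta'-\Delta''}{\alpha_c}\Big)\Big(k+l-1+\frac{\Delta'+\Delta''}{\alpha_c}\Big)+\text{const}.$$

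The first bracket is bounded away from zero, so the modulus diverges as $k+l\to\infty$. Within a sector, Eq. (A1) gives the same conclusion for $k\ne l$. Moreover, all but finitely many $\nu_{kj}$ have the sign of $\kappa$.

The frequencies $\nu_{k0}$ and $\nu_{k1}$ of one sector always differ by $\nu_{10}\neq0$. Apart from these pairs and their negatives, only finitely many pairs among the $\pm\nu_{kj}$ can therefore come within distance 1 for $\mu\in[0,\mu_0]$. Each such difference is analytic and nonzero at $\mu=0$, so it has finitely many zeros in the interval. Away from these zeros the frequencies are uniformly separated. Quadratic growth gives the counting bound, which proves (C2).

### 3. Leading order of each matrix element

Up to a nonzero factor, $B$ equals $B'=b^\dagger+b$ or $B'=i(b^\dagger-b)$. Take $k=j+N$ with $N\ge1$. The case $k<j$ in the cosine model follows by reflection. Write $E_{j+l}-E_j=\kappa l(l+p)$, where $p$ is irrational.

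The component of an eigenvector at distance $h$ from its unperturbed level is $O(\mu^h)$. Its leading coefficient is the product of the couplings divided by the energy denominators along the direct path. At order $\mu^{N-1}$, the operator $B'$ must connect level $j+h$ of $v_j$ to level $j+h+1$ of $v_k$, with $0\le h<N$. Hence, up to a phase,

$$B'_{kj}=b_{j+1}\cdots b_{j+N}\,\Sigma_N\,\mu^{N-1}+O(\mu^N),$$

$$\Sigma_N=\sum_{h=0}^{N-1}\ \prod_{l=1}^{h}\frac1{E_j-E_{j+l}}\prod_{l=h+1}^{N-1}\frac1{E_k-E_{j+l}}.$$

Let $(x)_h=x(x+1)\cdots(x+h-1)$. Using $E_k-E_{j+l}=\kappa(N-l)(N+l+p)$, we obtain

$$\Sigma_N=\frac{\kappa^{1-N}}{(N-1)!\,(N+p+1)_{N-1}}\sum_{h=0}^{N-1}\frac{(1-N)_h(N+p+1)_h}{h!\,(p+1)_h}.$$

The Chu–Vandermonde identity states that $\sum_{h=0}^n\frac{(-n)_h(x)_h}{h!\,(y)_h}=\frac{(y-x)_n}{(y)_n}$. It gives

$$\Sigma_N=\frac{(-\kappa)^{1-N}\,N}{(p+1)_{N-1}(N+p+1)_{N-1}}. \tag{B1}$$

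The alternating sum therefore never vanishes, and $|\Sigma_N|\ge e^{-CL_N}$ with $L_N=N\log(N+1)$.

### 4. Lower bound for almost every plateau height

For real $\mu$, we have $|B'_{kj}|^2={\rm Tr}(\Pi_kB'\Pi_jB')$. The operator $B'\Pi_jB'$ has rank one and is analytic. After shrinking $\mathcal U$, the trace is thus analytic and bounded there, uniformly in $k$.

Divide the trace by $\mu^{2N-2}$ and call the resulting analytic function $q$. Equation (B1) and the maximum principle give

$$|q(0)|\ge e^{-CL_N},\qquad \sup_{\mathcal U}|q|\le e^{CN}.$$

We use the minimum modulus theorem [18, Ch. I, Theorem 11]:

> Let $F$ be holomorphic for $|z|\le2ea$, with $F(0)=1$ and $|F|\le M$, and let $0<\epsilon\le3e/2$. Then $\log|F|\ge-[2+\log(3e/2\epsilon)]\log M$ in $|z|\le a$, outside discs whose radii sum to at most $4\epsilon a$.

Choose $a$ so that all discs of radius $2ea$ centered on $[0,\mu_0]$ lie in $\mathcal U$. Suppose that $|q(x)|\ge e^{-CL_N}$ at a point $x$ of the interval. Apply the theorem to $q(x+z)/q(x)$ with $\epsilon=1/100$. This yields a point of $[x+a/2,\,x+a]$ with the same bound and a larger $C$. Starting from $0$, a number of steps independent of $N$ gives points whose intervals $[x,x+a]$ cover $[0,\mu_0]$.

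Now apply the theorem at these points with $\epsilon=N^{-2}$. We obtain

$$|q(\mu)|\ge\exp[-CN\log^2(N+1)]$$

outside a set of measure $O(N^{-2})$. There are boundedly many transitions for each $N$, so these measures are summable.

By the Borel–Cantelli lemma, almost every $\mu$ satisfies the bound for all but finitely many transitions. After excluding the countably many zeros of the functions $q$, it holds for all transitions with a constant depending on $\mu$. Since $|\nu_{kj}|\ge cN^2$, this proves (C3) and completes the proof of Proposition 1. ∎

## Appendix C: Propagator estimates

Leibniz's rule gives $|yz|_r\le|y|_r|z|_r$.

**Lemma.** *Let $i\dot\psi=(H_0+V(t))\psi+h(t)$, where $H_0$ is self-adjoint, $V$ is smooth, bounded and Hermitian, and $h$ is smooth. Suppose that $\psi$ is smooth near $t_1$. Then, for $t\ge t_1$,*

$$|\psi|_r(t)\le\Big(|\psi|_r(t_1)+\int_{t_1}^t|h|_r\Big)\exp\int_{t_1}^t\big(|V|_r-\|V\|\big).$$

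*Proof.* The $l$th derivative of $\psi$ solves the same equation with source

$$h^{(l)}+\sum_{i=1}^l\binom li V^{(i)}\psi^{(l-i)}.$$

Its existence follows by induction, applying Duhamel's formula to difference quotients. By unitarity, $\|\psi^{(l)}\|$ increases by at most the integral of the norm of this source. Multiply by $r^l/l!^{3/2}$, sum up to a finite order and apply Gronwall's inequality. Then let the order tend to infinity. ∎

When $\psi$ evolves freely under $H$, we have $|\psi|_r=\|\psi\|_r$.

Let $f$ be supported in an interval of length $\tau$, and suppose that $\beta=(1+\tau)[f]_r$ is at most a fixed constant. By (C1), $|V|_r\le C[f]_r$ and $|V-V_1|_r\le C[f]_r^2$. Define

$$S_1=-i\int e^{iHt}V_1e^{-iHt}dt .$$

We claim that

$$\|S\psi\|_r\le C\|\psi\|_r,\qquad \|(S-1)\psi\|_r\le C\beta\|\psi\|_r,\qquad \|(S-1-S_1)\psi\|_r\le C\beta^2\|\psi\|_r. \tag{6}$$

Let $\psi(t)$ be the true solution, $\psi^0(t)$ the free solution and $\psi^1(t)$ the first-order term. The Lemma applied to $\psi$ gives the first bound, at all times. The difference $\psi-\psi^0$ solves the free equation with source $V\psi$, which gives the second. The remainder $\psi-\psi^0-\psi^1$ has source $V(\psi-\psi^0)+(V-V_1)\psi^0$, which gives the third.

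## Appendix D: One correction step

### 1. Weights and windows

Put $w_r(x)=\sum_l(rx)^l/l!^{3/2}$ for $x\ge0$. Then $w_r(x+x')\le w_r(x)w_r(x')$.

With $y=(rx)^{2/3}$, we have $w_r=\sum_l(y^l/l!)^{3/2}\le e^{3y/2}$. Keeping only the largest term gives $w_r\ge c\,e^{3y/2}(1+y)^{-3/4}$. Thus, for $1\le r'<r\le3$,

$$\frac{w_{r'}(x)}{w_r(x)}\le C(1+x)\,e^{-c(r-r')x^{2/3}}. \tag{D1}$$

Write $\tilde f(\xi)=\int f(t)e^{i\xi t}dt$. Let $\rho$ be the infinite convolution of centered boxes of unit area, with widths proportional to $l^{-5/4}$ and summing to 1. It is even, nonnegative and supported in $[-\frac12,\frac12]$, and $\tilde\rho(0)=1$.

For large real $\xi$, at least $c|\xi|^{4/5}$ of the sinc factors of $\tilde\rho$ have modulus below $1/e$. Hence $|\tilde\rho(\xi)|\le Ce^{-|\xi|^{3/4}}$. Convolving a box of width just under 1 with a narrow copy of $\rho$ gives the envelope $g$ of Section II C.

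### 2. The pulse

Choose the phases of the $\psi_j$ so that $\langle v_j|\psi_j\rangle\ge0$, and put $e_j=\psi_j-v_j$. Normalization gives $\|e_j\|_r\le C\eta_r$.

By (C1), $(S_1)_{kj}=-iB_{kj}\tilde f(\nu_{kj})$. First-order cancellation therefore requires

$$\tilde f(\nu_{kj})=y_{\nu_{kj}}:=\frac{\langle v_k|e_j\rangle}{iB_{kj}} \tag{D2}$$

for every transition. Let $\Lambda$ be the set of all $\pm\nu_{kj}$, and put $y_{-\nu}=y_\nu^*$. Since $|\langle v_k|e_j\rangle|\le\eta_r/w_r(|\lambda_k|)$, condition (C3) gives

$$|y_\nu|\le C\eta_r\,e^{C|\nu|^{3/5}}/w_r(|\nu|).$$

Translating the time interval changes only the phases of the $y_\nu$, so we center it at zero. Following the moment method [19], set

$$P(\xi)=\prod_{\nu\in\Lambda,\ \nu>0}\Big(1-\frac{\xi^2}{\nu^2}\Big),\qquad \tilde f(\xi)=\sum_{\nu\in\Lambda}y_\nu\frac{P(\xi)\,\tilde\rho(\tau(\xi-\nu))}{P'(\nu)(\xi-\nu)}. \tag{D3}$$

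The counting bound in (C2) gives $|P(\xi)|\le e^{C\sqrt{|\xi|}}$ for complex $\xi$. By the maximum principle, $|P(\xi)/(\xi-\nu)|\le Ce^{C\sqrt{|\xi|}}$.

Next, $|P'(\nu)|$ is $2/|\nu|$ times the product of $|1-\nu^2/\nu'^2|$ over positive $\nu'\neq|\nu|$. There are $O(\sqrt{|\nu|})$ factors with $\nu'\le2|\nu|$, and each is at least $\Gamma/(2|\nu|)$. The other factors have product at least $\exp(-2\sum\nu^2/\nu'^2)\ge e^{-C\sqrt{|\nu|}}$. Therefore $|P'(\nu)|\ge e^{-C|\nu|^{3/5}}$.

Each term in Eq. (D3) is entire, of exponential type at most $\tau/2$, and square integrable on the real axis. By the Paley–Wiener theorem, its inverse transform is supported in $[-\tau/2,\tau/2]$.

To bound the sum, use $[f]_{r'}\le\int(1+|\xi|)w_{r'}(|\xi|)|\tilde f(\xi)|\,d\xi$ and substitute $\xi=\nu+\zeta$ in each term. With Eq. (D1), this gives

$$[f]_{r'}\le C\eta_r\sum_{\nu\in\Lambda}e^{C|\nu|^{3/5}-c(r-r')|\nu|^{2/3}}\int e^{C|\zeta|^{2/3}-|\tau\zeta|^{3/4}}d\zeta .$$

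The maximum of $Cx^{3/5}-c\epsilon x^{2/3}$ over $x\ge0$ is $O(\epsilon^{-9})$. Factoring out the summable terms $e^{-|\nu|^{3/5}}$ bounds the sum by $Ce^{C(r-r')^{-9}}$.

The maximum of $C\tau^{-2/3}x^{2/3}-\frac12x^{3/4}$ is $O(\tau^{-6})$. Substituting $x=\tau|\zeta|$ bounds the integral by $C\tau^{-1}e^{C\tau^{-6}}$.

The series thus converges, and $(1+\tau)[f]_{r'}\le K\eta_r$. It satisfies Eq. (D2) by construction. Finally, $f$ is real because $\tilde f(-\xi)=\tilde f(\xi)^*$.

### 3. The remaining error

We have

$$Q_jS\psi_j=Q_j(e_j+S_1v_j)+Q_j(S-1)e_j+Q_j(S-1-S_1)v_j .$$

By Eq. (6), the last two terms are at most $C(K\eta_r)^2$ in the norm $\|\cdot\|_{r'}$.

By Eq. (D2), the first term vanishes except for its $v_0$ component when $j=1$. Since $S_1$ is anti-Hermitian, $(S_1)_{01}=\langle e_0|v_1\rangle$. Orthogonality of $\psi_0$ and $\psi_1$ then shows that this component equals

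$$\langle v_0|e_1\rangle+\langle e_0|v_1\rangle=-\langle e_0|e_1\rangle=O(\eta_r^2).$$

Enlarging the constant in $K$ proves Proposition 2. ∎

## Appendix E: Approximate ramps and rotations

Hölder's inequality gives $\|H^l\psi\|\le\|\psi\|^{3/4}\|H^{4l}\psi\|^{1/4}$. Together with $(4l)!\le4^{4l}l!^4$, this yields

$$\|\psi\|_3\le2\|\psi\|^{3/4}\|\psi\|_{48}^{1/4}.$$

To prove Proposition 3, it therefore suffices to show that $\|Q_j\psi_j\|=O(1/T)$ and $\|\psi_j\|_{48}=O(1)$.

### 1. Ramp

Let $v(t)$ be the real instantaneous eigenvector, with eigenvalue $\lambda(t)$. Then $\dot v\perp v$, and the gap is bounded below by Appendix B. The usual adiabatic approximation

$$e^{-i\int\lambda}\big[v+i(H(u)-\lambda)^{-1}\dot v\big]$$

solves the Schrödinger equation up to a residual $O(T^{-2})$. Since $\dot v=0$ at both ends, Duhamel's formula gives $\|Q_j\psi_j\|=O(1/T)$.

For the second bound, apply the Lemma to Eq. (A3) with $H_0=D$. The perturbation satisfies $|V|_r-\|V\|\le r|\dot V|_r=O(1/T)$, and the ramp has length $T$. Hence $|\psi|_{48}$ stays bounded. After the ramp the frame is constant, so this quantity equals $\|\psi_j\|_{48}$.

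### 2. Rotation

For the pulse (4), $(1+T)[f]_{48}$ is bounded. Equation (6) then gives $\|\psi_j\|_{48}=O(1)$.

The other bound is a standard averaging estimate [20]. By (C1), the interaction-picture perturbation acts on the tracked states as $V_{\rm res}+V_{\rm osc}+O(T^{-2})$, where

$$V_{\rm res}=\frac{\Theta\,g(t/T)}{2T}\Big(\frac{B_{10}}{|B_{10}|}|v_1\rangle\langle v_0|+\text{h.c.}\Big).$$

This term generates $R$.

The operator $V_{\rm osc}$ has finitely many columns. Its entries are sums of terms $T^{-1}g(t/T)e^{i(\lambda_k-\lambda_j\pm\nu_{10})t}$, with coefficients that are square summable in $k$. By (C2), all these frequencies have modulus at least $\Gamma/2$. Integration by parts shows that $Z(t)=\int_0^tV_{\rm osc}$ has norm $O(1/T)$.

Let $\phi(t)$ evolve under $V_{\rm res}$ from $R^{-1}v_j$ to $v_j$. Then $(1-iZ)\phi$ solves the full equation up to a residual $O(T^{-2})$. Duhamel's formula gives $SR^{-1}v_j=v_j+O(1/T)$, which proves Proposition 3. ∎

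## Appendix F: Remarks on implementation

The exact pulses are smooth and bounded, but not band limited. Since $[f]_1<\infty$, their spectra decay at least as fast as $\exp(-c|\xi|^{2/3})$. Stopping the correction of Theorem 2 after $l$ rounds leaves error amplitudes of at most $2^{-2^l}$.

In the lab-frame Kerr model, the plateau is a static offset of the drive, which may be arbitrarily small. In the rotating-wave model it is a microwave tone, and in the cosine model the junction supplies it. The construction assumes that the Hamiltonian is known exactly and, like the control error itself, excludes decoherence.
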